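\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\vo}{\mathrm{vo}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\spn}{\mathrm{span}}
\newcommand{\st}{\,:\,}

\begin{document}

\title{Valid Orderings and Dilworth Truncation:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} Stanley showed that the valid order
arrangement $\vo(\ca,p)$ of a real hyperplane arrangement $\ca$ at a
generic point $p$ realizes the Dilworth truncation of the matroid of
$\ca$. We prove this from the definitions, by taking a minimal
dependent set of hyperplanes of $\vo(\ca,p)$ and sliding $p$ along all
but two of them. The same step gives Lov\'asz's formula for generic
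hyperplane sections, and Stanley's extension of his theorem to several
points.

\section{Introduction}
Let $\ca$ be a finite set of affine hyperplanes in $\rr^d$, and let
$p$ be a point on none of them. The orders in which lines through $p$
meet the members of $\ca$ are indexed by the regions of a second
arrangement $\vo(\ca,p)$, introduced by Stanley \cite{stanley}. His
main theorem \cite[Thm.~3]{stanley} identifies the intersection
lattice of $\vo(\ca,p)$, for generic $p$, with a lattice constructed by
Dilworth \cite{dil}.

Stanley obtains the theorem by quoting its dual form from Brylawski
\cite{bry} and Mason \cite{mason}: a generic hyperplane cuts the lines
of a represented matroid in a representation of its Dilworth
truncation. The work lies in proving that statement. Lov\'asz
\cite{lov} proved a rank formula for arbitrary families of subspaces
which contains it, assuming a general position condition on the
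hyperplane. Raz and Wigderson \cite[\S\S5--7]{r-w} reprove the formula
and show separately that almost all hyperplanes satisfy the condition.
The shortest complete proof known to us is that of Antolini, Dewar and
Tanigawa \cite[App.~A]{adt}. They first settle a special case of the
formula by induction on the number of subspaces, and then deduce the
general case.

The proof of Theorem~\ref{thm:main} below examines a single circuit
and makes one dimension count. It uses no induction, partitions,
submodularity or matroid connectivity, and there is no auxiliary
general position condition to verify. Section~2 contains the whole
proof. The remaining sections illustrate it and show that it also
gives the more general results just mentioned.

\section{The valid order arrangement}
Write $\ca=\{H_1,\dots,H_m\}$, where $H_i$ is the zero set of an affine
function $f_i$ on $\rr^d$, and put $X=\rr^d-\bigcup_i H_i$. Let $E$ be
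the set of two-element subsets of $\{1,\dots,m\}$. For $e=\{i,j\}\in E$
and $J\subseteq E$, set
 $$ W_e=\spn\{f_i,f_j\},\qquad W_J=\sum_{e\in J}W_e. $$
The hyperplanes are distinct, so $\dim W_e=2$.

Linear dependence among the functions $f_i$ defines the matroid
$M_\ca$ of $\ca$ (the matroid of the semicone, in the language of
\cite{stanley}). Its \emph{Dilworth truncation} $D_1(\ca)$ is the
matroid on $E$ in which $I$ is independent if and only if
 \begin{equation} \label{eq:dil}
   \dim W_J\geq \#J+1\quad\mbox{for all }\emptyset\neq J\subseteq I.
 \end{equation}
We write $L_{D_1(\ca)}$ for its lattice of flats.

For $p\in X$, the \emph{valid order arrangement} $\vo(\ca,p)$ has a
hyperplane for each pair $e=\{i,j\}$, $i<j$. This hyperplane is
$\aff(p,H_i\cap H_j)$ if $H_i$ meets $H_j$, and is their common
parallel through $p$ otherwise. In both cases it is the zero set of
 $$ g_e^p=f_j(p)f_i-f_i(p)f_j. $$
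Indeed, $g_e^p$ is nonzero and vanishes at $p$ and on $H_i\cap H_j$,
and in the parallel case its linear part is proportional to that of
$f_i$. Let $N_p$ be the matroid on $E$ given by linear dependence among
the $g_e^p$. With $p$ as origin these functions are linear forms, so
the intersection lattice $L_{\vo(\ca,p)}$ is the lattice of flats of
$N_p$. (Pairs giving the same hyperplane are parallel elements of
$N_p$.)

The members of $W_e$ that vanish at a point $q\in X$ are exactly the
multiples of $g_e^q$. Hence for $p,q\in X$:
 \begin{equation} \label{eq:slide}
 \begin{array}{l}
  \mbox{if $g_e^p(q)=0$, then $g_e^q$ is a multiple of $g_e^p$;}\\[.2em]
  \mbox{if $g_e^p(q)\neq 0$, then $g_e^p$ and $g_e^q$ span $W_e$.}
 \end{array}
 \end{equation}

\begin{defn} \label{def:gen}
A point $p\in X$ is \emph{generic} if $N_q=N_p$ for all $q$
sufficiently near $p$.
\end{defn}

All points outside a proper algebraic subset of $\rr^d$ are generic.
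For the minors of the coefficient matrix of the $g_e^p$ are polynomials
in $p$, and it is enough that $p\in X$ avoid the zeros of those that do
not vanish identically.

\begin{thm}[Stanley] \label{thm:main}
If $p$ is generic, then $N_p=D_1(\ca)$. In particular,
$L_{\vo(\ca,p)}\cong L_{D_1(\ca)}$.
\end{thm}

\begin{proof}
Let $I$ be independent in $N_p$, and let $\emptyset\neq J\subseteq I$.
The $g_e^p$ with $e\in J$ span a subspace of $W_J$ of dimension $\#J$.
It is a proper subspace, since its members vanish at $p$ and no $f_i$
does. Thus \eqref{eq:dil} holds.

Now let $I$ be dependent in $N_p$. Choose a circuit (minimal dependent
set) $C\subseteq I$ and an element $a\in C$, and put
 $$ T=W_a+\spn\{g_c^p\st c\in C\}. $$
The summands have dimensions $2$ and $\#C-1$, and both contain $g_a^p$,
so $\dim T\leq\#C$. To show that \eqref{eq:dil} fails for $J=C$, it
therefore suffices to prove that
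 \begin{equation} \label{eq:key}
    W_e\subseteq T\quad\mbox{for all }e\in C-\{a\}.
 \end{equation}
With $p$ as origin, the $g_c^p$ for $c\in C-\{a\}$ are independent
linear forms. So there are points $q$ arbitrarily near $p$ at which
$g_e^p$ is nonzero and all the others vanish. Take such a $q\in X$ with
$N_q=N_p$. Then $g_c^q\in T$ for $c\in C-\{a,e\}$ by \eqref{eq:slide},
and $g_a^q\in W_a\subseteq T$. Since $C$ is still a circuit at $q$, the
remaining function $g_e^q$ lies in $T$ too. By \eqref{eq:slide} again,
$W_e=\spn\{g_e^p,g_e^q\}\subseteq T$.
\end{proof}

\textsc{Note.} The first paragraph of the proof is standard; Padrol and
Philippe \cite[Thm.~5.2]{p-p} give a version for oriented matroids. The
inclusion \eqref{eq:key} amounts to one instance of Tanigawa's variant
\cite[\S2.4]{tan} of Lov\'asz's general position condition, namely the
instance given by two elements of a circuit and the span of the rest.
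Tanigawa states, omitting the details, that almost all hyperplanes
satisfy his condition. We claim no priority for that condition, or for
the general device of perturbing a generic object. The simplification
is that this one instance can be checked directly and already implies
the theorem.

\section{An example}
Take six planes in $\rr^3$ such that the lines $\ell_a=H_1\cap H_2$,
$\ell_e=H_3\cap H_4$ and $\ell_c=H_5\cap H_6$ are pairwise skew. Then
$C=\{a,e,c\}$ satisfies \eqref{eq:dil}. It is nevertheless a circuit of
$N_p$ when the planes joining $p$ to the three lines have a line in
common, that is, when $p$ lies on a line $t$ meeting $\ell_a$, $\ell_e$
and $\ell_c$ (possibly at infinity).

The proof shows how to destroy this dependence: move $p$ off $t$ while
staying in the plane $\aff(p,\ell_c)$. That plane meets $\ell_a$ and
$\ell_e$ in one point each, so $t$ is the only common transversal it
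contains. Hence $C$ is independent at the new point, and $p$ was not
generic.

\section{Applications}
The word ``generic'' is not formally defined in \cite{stanley}. Our
first application shows that no other reading of it gives a stronger
theorem.

\begin{coro}
If $p\in X$ and $L_{\vo(\ca,p)}\cong L_{D_1(\ca)}$, then $p$ is generic
in the sense of Definition~\ref{def:gen}.
\end{coro}

\begin{proof}
The first paragraph of the proof of Theorem~\ref{thm:main} applies to
every $q\in X$, so each independent set of $N_q$ is independent in
$D_1(\ca)$. In particular, the parallel classes of $D_1(\ca)$ refine
those of $N_p$. The two lattices have equally many atoms, so the
classes agree. The two simple matroids on this set of classes are
isomorphic, so they have equally many independent sets. Hence
$N_p=D_1(\ca)$. Linear independence survives small perturbations, so
also $N_q=D_1(\ca)$ for $q$ near $p$.
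\end{proof}

Our second application is Lov\'asz's formula \cite{lov}. Let
$A_1,\dots,A_n$ be nonzero spaces of linear forms on $\rr^d$. Write
$A_B=\sum_{s\in B}A_s$, and let a superscript $p$ denote the subspace
of forms vanishing at $p$.

\begin{thm}[Lov\'asz]
For all $p$ outside a proper algebraic subset of $\rr^d$,
 $$ \dim(A_1^p+\cdots+A_n^p)=\min_\pi\sum_{B\in\pi}(\dim A_B-1), $$
where $\pi$ ranges over the partitions of $\{1,\dots,n\}$.
\end{thm}

\begin{proof}
Choose a basis of each $A_s$, and now let $E$ be the disjoint union
over $s$ of the sets of pairs from the $s$th basis. Let $X$ be the set
of points where no basis element vanishes. Define $W_e$, $g_e^p$, $N_p$
and genericity as in Section~2, and take $p$ generic. The proof of
\eqref{eq:key} is unchanged. Since $A_s^p\subseteq A_B^p$ for $s\in B$
and $\dim A_B^p=\dim A_B-1$, the left side is at most the right.

For the reverse inequality we may discard the $A_s$ of dimension one,
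as singleton blocks contributing $0$. Scale the basis elements to have
value $1$ at $p$. The $g_e^p$ coming from $A_s$ are then the
differences of its basis elements. They span $A_s^p$ and represent the
cycle matroid of a complete graph, so they lie in one connected
component of $N_p$. Thus the components $K$ of $N_p$ correspond to the
blocks $B$ of a partition, with $W_K=A_B$.

Put $U_K=\spn\{g_e^p\st e\in K\}$ and fix $a\in K$. Every other element
of $K$ lies with $a$ in a circuit contained in $K$, so \eqref{eq:key}
gives $A_B\subseteq W_a+U_K$. Hence $\dim A_B-1\leq\dim U_K$. Now sum
over $K$, using that the rank of a matroid is the sum of the ranks of
its components \cite[Ch.~4]{oxley}.
\end{proof}

\section{Further vistas}
Stanley also states, without proof, a version of his theorem for
several points \cite[Thm.~14]{stanley}. It is dual to a case of
Lov\'asz's formula in higher codimension \cite[Thm.~5.5]{r-w}. We can
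prove it directly by sliding each point in turn.

Fix $1\leq k\leq d$. Let $E$ now consist of the $(k+1)$-element sets
$e\subseteq\{1,\dots,m\}$ for which $W_e=\spn\{f_i\st i\in e\}$ has
dimension $k+1$. The matroid $D_k(\ca)$ on $E$ is defined by
\eqref{eq:dil} with $\#J+k$ in place of $\#J+1$. (The omitted
$(k+1)$-element sets would be loops, which do not affect the lattice of
flats.)

Consider tuples $P=(p_1,\dots,p_k)\in X^k$ such that evaluation at $P$
maps each $W_e$ onto $\rr^k$. This holds outside a proper algebraic
set. The kernel is then spanned by one function $g_e^P$, whose
coefficients can be taken to be polynomials in $P$ by Cramer's rule.
Its zero set is the hyperplane through $p_1,\dots,p_k$ and the
projective intersection of the $H_i$, $i\in e$. These hyperplanes form
the arrangement $\vo(\ca;P)$. Let $N_P$ be the matroid of the $g_e^P$,
and call $P$ \emph{generic} if $N_Q=N_P$ for all $Q$ near $P$. As
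before, all tuples outside a proper algebraic set are generic.

\begin{thm}
If $P$ is generic, then $N_P=D_k(\ca)$. In particular,
$L_{\vo(\ca;P)}\cong L_{D_k(\ca)}$.
\end{thm}

\begin{proof}
If $J\neq\emptyset$ is independent in $N_P$, then the surjection
$W_J\to\rr^k$ has $\#J$ independent functions in its kernel, so
$\dim W_J\geq\#J+k$.

Let $C$ be a circuit of $N_P$, let $a\in C$, and put
$T=W_a+\spn\{g_c^P\st c\in C\}$. Then $\dim T\leq\#C+k-1$, and it
suffices to show that $W_e\subseteq T$ for $e\in C-\{a\}$. For each
$j$, form a tuple $Q_j$ with $N_{Q_j}=N_P$ by moving $p_j$ alone to a
nearby point $q_j$ at which $g_e^P$ is nonzero and the $g_c^P$,
$c\in C-\{a,e\}$, vanish. For these $c$ the function $g_c^{Q_j}$ is a
multiple of $g_c^P$, while $g_a^{Q_j}\in W_a$. Since $C$ is a circuit
of $N_{Q_j}$, the function $h_j=g_e^{Q_j}$ lies in $T$.

Now $h_j(p_i)=0$ for $i\neq j$. Also $h_j(p_j)\neq0$, since otherwise
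$h_j$ would be a nonzero multiple of $g_e^P$ vanishing at $q_j$. Hence
$g_e^P,h_1,\dots,h_k$ is a basis of $W_e$ contained in $T$.
\end{proof}

\end{document}
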